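\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of the limit theorems for the self-repelling random walk
with directed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T\'oth and Vet\H{o} proved that the rescaled local time profile of the
self-repelling random walk with directed edges on $\Z$ converges to a
deterministic triangle. We give a short, self-contained proof. A symmetry
argument at a single site yields a one-sided drift inequality. Used once away
from the origin and once towards it, this inequality bounds the local times
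from both sides. No convergence to equilibrium is needed, and small local times
require no separate treatment. We obtain almost sure convergence of the
profile, and a local limit theorem for the position at a geometric time which
is uniform in space.
\end{abstract}

\section{Introduction}

The \emph{true self-avoiding walk} of Amit, Parisi and Peliti \cite{APP} tends
to step where it has spent less time. On $\Z$, with the repulsion acting on
unoriented edges, T\'oth \cite{T95} showed that its spatial scale at time $n$
is $n^{2/3}$ and that its local times have a random scaling limit. T\'oth and
Vet\H{o} \cite{TV} found that repulsion on \emph{oriented} edges leads to the
scale $n^{1/2}$ and to a deterministic, triangular limit. For this second
model, Mountford, Pimentel and Valle \cite{MPV} proved that the rescaled
position at a fixed time is asymptotically uniform, Mar\^ech\'e \cite{M}
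identified the fluctuations around the triangle, and Mar\^ech\'e and Mountford
\cite{MM} showed that the diffusively rescaled trajectory has no limit. The
purpose of this note is to give a simpler proof of the two theorems of
\cite{TV}.

Let $w:\Z\to(0,\infty)$ be non-decreasing and non-constant, and put
\[
p(x):=\frac{w(-x)}{w(x)+w(-x)},\qquad q(x):=1-p(x).
\]
The only consequences of these assumptions that we use are
\begin{equation}\label{p}
0<p(x)<1,\qquad p(-x)=q(x),\qquad \limsup_{x\to+\infty}p(x)<\tfrac12 .
\end{equation}
For a nearest neighbour path $X$ with $X(0)=0$, let
\[
\ell^\pm(n,k):=\#\{0\le i<n:\ X(i)=k,\ X(i+1)=k\pm1\},
\]
and let $V(n,k):=\ell^+(n,k)+\ell^-(n,k)$ be the number of departures from $k$.
The law of the walk is specified by
\begin{equation}\label{rule}
\Prob\big(X(n+1)=X(n)+1\mid X(0),\dots,X(n)\big)
=p\big(\ell^+(n,X(n))-\ell^-(n,X(n))\big).
\end{equation}
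By \eqref{p}, the walks $X$ and $-X$ have the same law. Since the crossings of
an edge alternate in direction,
\begin{equation}\label{flow}
\ell^+(n,k-1)-\ell^-(n,k)=\mathbf 1\{X(n)\ge k\},\qquad k\ge1,
\end{equation}
and the mirror image of this identity holds to the left of the origin.

The proof in \cite{TV} follows the Ray--Knight method of \cite{T95}. At an
inverse local time the profile is a Markov chain in the space variable, with
increments read off an auxiliary chain $\eta$. One computes the stationary law
of $\eta$, whose mean is $-1/2$, and proves exponentially fast convergence to
it. One then couples the profile with a sum of i.i.d.\ variables as long as it
is large, and estimates separately how soon it hits zero afterwards. The finer
analyses in \cite{MPV,M} build on the same ergodic estimate and coupling.

We replace these steps by two observations. First, the inequality
$\E\,\eta(m)\ge-1/2$ holds for \emph{every} $m$, by symmetry and without any
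passage to the limit. Second, this one-sided inequality is enough. It shows
that, on average, the oriented local time loses at most $1/2$ per site as we
move away from the origin, and gains at least $1/2$ per site as we move from
the walker back to the origin. As local times increase with time, the two
bounds can be compared, and together they determine the profile, including the
ends of its support.

Several ingredients are borrowed. The construction from independent chains at
the sites comes from \cite{T95,TV}, and the tail bound by domination with an
invariant measure is the device of \cite[Lemma 1(ii)]{TV}. Our outward and
inward recursions are the forward and backward branching-like processes
familiar from walks in random environments and excited walks
\cite{KKS,KZ,ABO}. The interplay of forward and backward local time curves is
central to the work of T\'oth and Werner \cite{TW}. What we have not found in
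earlier work is the drift inequality and its use in both directions.

Section \ref{s:results} states the results. Section \ref{s:local} proves those
on local times, and Section \ref{s:position} deduces the theorem on the
position.

\section{The main results}\label{s:results}

Throughout, $a_+:=\max(a,0)$. The constants $C,\beta>0$ depend only on $w$ and
may change from line to line. Both theorems will follow from an estimate at
deterministic times.

\begin{proposition}\label{prop}
For every $n\ge2$, with probability at least $1-Cn^{-2}$, each of
\[
\sup_{k\in\Z}\Big|\ell^\pm(n,k)-\tfrac12\big(\sqrt n-|k|\big)_+\Big|,\qquad
\Big|\max_{i\le n}X(i)-\sqrt n\Big|,\qquad
\Big|\min_{i\le n}X(i)+\sqrt n\Big|
\]
is at most $Cn^{1/4}\log n$.
\end{proposition}

Convergence in probability of the profile at deterministic times is recorded in
\cite{MPV} as a consequence of \cite{TV}. Here the deduction goes the other
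way. Up to the logarithm, the error term has the order of the fluctuations
found at inverse local times in \cite{M}.

\subsection{Limit theorem for the local time process}

For $j\in\Z$ and integers $r\ge0$, define
\begin{align*}
T^\pm_{j,r}&:=\min\{n\ge0:\ \ell^\pm(n,j)\ge r\},\\
\Lambda^\pm_{j,r}(k)&:=\ell^+(T^\pm_{j,r},k)+\ell^-(T^\pm_{j,r},k+1).
\end{align*}
Let $\lambda^\pm_{j,r}$ and $\rho^\pm_{j,r}$ be the smallest and the largest
$k$ with $\Lambda^\pm_{j,r}(k)>0$.

\begin{theorem}\label{thm1}
Almost surely, all the times $T^\pm_{j,r}$ are finite and the following holds
for all $x\in\R$ and $h>0$. With $j=\lfloor Ax\rfloor$ and
$r=\lfloor Ah\rfloor$, as $A\to\infty$,
\begin{gather}
A^{-1}\lambda^\pm_{j,r}\to-|x|-2h,\qquad
A^{-1}\rho^\pm_{j,r}\to|x|+2h,\label{ends}\\
\sup_{y\in\R}\Big|A^{-1}\Lambda^\pm_{j,r}(\lfloor Ay\rfloor)
-\big(|x|-|y|+2h\big)_+\Big|\to0,\label{profile}\\
A^{-2}T^\pm_{j,r}\to(|x|+2h)^2.\label{time}
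\end{gather}
\end{theorem}

With convergence in probability, these statements are Theorem 1 and Corollary 1
of \cite{TV}.

\subsection{Limit theorem for the position of the walker}

Write $F$ for the standard normal distribution function, and set
\[
\hat\varphi(s,x):=s\int_{|x|}^\infty e^{-su^2}\,du
=\sqrt{s\pi}\,\big(1-F(\sqrt{2s}\,|x|)\big).
\]

\begin{theorem}\label{thm2}
Fix $s>0$. Let $\theta_{s/A}$ be independent of the walk, with
$\Prob(\theta_{s/A}=n)=(1-e^{-s/A})e^{-sn/A}$ for $n\ge0$. Then, as
$A\to\infty$,
\[
\sup_{x\in\R}\Big|A^{1/2}\,
\Prob\big(X(\theta_{s/A})=\lfloor A^{1/2}x\rfloor\big)-\hat\varphi(s,x)\Big|\to0 .
\]
\end{theorem}

Theorem 2 of \cite{TV} asserts this convergence for almost every $x$.

\section{Proof of Theorem \ref{thm1}}\label{s:local}

We begin with the drift inequality at one site. We then apply it to the walk in
both directions and obtain Proposition \ref{prop}. The passage to inverse local
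times at the end is deterministic.

\subsection{Auxiliary Markov chains}

Let $\xi$ be the Markov chain on $\Z$ which starts at $0$ and steps from $x$ up
to $x+1$ with probability $p(x)$, or down to $x-1$ with probability $q(x)$. By
\eqref{p}, $\xi$ and $-\xi$ have the same law.

\begin{lemma}\label{l:xi}
For all integers $k,l\ge0$,
\[
\Prob(\xi(l)>k)\le\Prob(\xi(l+2)>k)\le Ce^{-\beta k}.
\]
\end{lemma}

\begin{proof}
The chain $|\xi|$ is Markov and has steps $\pm1$. Start one copy of it from $0$
and another from the law of $|\xi(2)|$. Run them independently until they meet,
and together from then on. Their difference is even and changes by at most $2$
in a step, so they cannot cross. Thus
$\Prob(|\xi(l)|>k)\le\Prob(|\xi(l+2)|>k)$, and the first inequality follows by
symmetry.

The equations $\pi(0)=1$ and $\pi(x)p(x)=\pi(x+1)q(x+1)$ define an invariant
measure $\pi$ for $\xi$. It dominates the law of $\xi(0)$, hence that of every
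$\xi(l)$. By \eqref{p}, $\limsup_{x\to+\infty}\pi(x+1)/\pi(x)<1$, which gives
the second inequality.
\end{proof}

For $m\ge1$, let $D(m)$ be the number of down-steps of $\xi$ before its $m$-th
up-step, and let $U(m)$ be the number of up-steps before its $m$-th down-step.
Put $D(0)=U(0)=0$. The random functions $D$ and $U$ are non-decreasing and have
the same law. In the notation of \cite{TV}, $D(m)-m$ is $\eta_+(m)$. The next
lemma is the key step.

\begin{lemma}\label{l:drift}
Let $Y_m:=D(m)-m+\frac12$. For all $m\ge0$ and $t\ge0$,
\[
\E\,Y_m\ge0,\qquad \Prob(|Y_m|>t)\le Ce^{-\beta t}.
\]
\end{lemma}

\begin{proof}
Since $Y_0=1/2$, we may assume $m\ge1$. For $d\ge1$, the $d$-th down-step
precedes the $m$-th up-step exactly when at least $d$ of the first $m+d-1$
steps go down. Therefore
\begin{align*}
\{D(m)\ge d\}&=\{\xi(m+d-1)<m-d\},\\
\{D(m)<d\}&=\{\xi(m+d-1)>m-d\}.
\end{align*}
Let $k\ge0$ be an integer. Take $d=m+k$ in the first line and use the symmetry
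of $\xi$. If $k<m$, take $d=m-k$ in the second line. This gives
\begin{align*}
\Prob(Y_m>k)&=\Prob\big(\xi(2m-1+k)>k\big),\\
\Prob(Y_m<-k)&=\Prob\big(\xi(2m-1-k)>k\big)\qquad(k<m),
\end{align*}
while $\Prob(Y_m<-k)=0$ for $k\ge m$. The two times differ by the even number
$2k$, so Lemma \ref{l:xi} yields
\[
\Prob(Y_m<-k)\le\Prob(Y_m>k)\le Ce^{-\beta k}.
\]
This proves the tail bound, and in particular $D(m)<\infty$ almost surely.
Since $Y_m$ takes values in $\Z+\frac12$,
\[
\E\,Y_m=\tfrac12\big[\Prob(Y_m>0)-\Prob(Y_m<0)\big]
+\sum_{k\ge1}\big[\Prob(Y_m>k)-\Prob(Y_m<-k)\big],
\]
and every bracket is non-negative.
\end{proof}

\begin{lemma}\label{l:iterate}
Let $G_1,G_2,\dots$ be independent copies of the random function $D$. Fix
$c\in\{0,1\}$ and $m\ge0$, and set $Z_0=m$, $Z_i=G_i(Z_{i-1})+c$. There is
$\alpha_0>0$, depending only on $w$, such that for $0<\alpha\le\alpha_0$ and
$k,t\ge0$,
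\[
\Prob\big(Z_k<m+(c-\tfrac12)k-t\big)\le\exp(C\alpha^2k-\alpha t).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:drift} and the inequality $e^{-u}\le1-u+u^2e^{|u|}$, for small
enough $\alpha_0$ and all $z\ge0$,
\[
\E\,e^{-\alpha Y_z}\le1+\alpha^2\,\E\big(Y_z^2e^{\alpha_0|Y_z|}\big)
\le e^{C\alpha^2}.
\]
Given $Z_0,\dots,Z_{i-1}$ with $Z_{i-1}=z$, the variable
$Z_i-Z_{i-1}-(c-\frac12)$ has the law of $Y_z$. Successive conditioning gives
\[
\E\exp\big(-\alpha(Z_k-m-(c-\tfrac12)k)\big)\le e^{C\alpha^2k},
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{The basic construction}

Attach to the sites $k\in\Z$ independent copies $\xi_k$ of $\xi$, with
associated functions $D_k$ and $U_k$. At its $l$-th departure from $k$, let the
walk make the step $\xi_k(l)-\xi_k(l-1)$. Then
\[
\ell^+(n,k)-\ell^-(n,k)=\xi_k(V(n,k)).
\]
The probability of a given finite path is thus the product of the transition
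probabilities \eqref{rule}, grouped by site, so the walk has the required law.

A walk that has used the $m$-th up-step of $\xi_k$ has also used all the
down-steps before it, and the same holds with the directions exchanged. Hence,
for all $n$ and $k$,
\begin{equation}\label{stack}
\ell^-(n,k)\ge D_k\big(\ell^+(n,k)\big),\qquad
\ell^+(n,k)\ge U_k\big(\ell^-(n,k)\big).
\end{equation}
In this subsection and the next, $n$ is large, the constants implicit in
$O(\cdot)$ depend only on $w$, and
\[
K:=\lceil2\sqrt n\,\rceil,\qquad \Delta:=4n^{1/4}\log n .
\]

\begin{lemma}\label{l:sandwich}
With probability $1-O(n^{-2})$, for all $0\le k\le K$,
\begin{equation}\label{sandwich}
\Big(\ell^+(n,0)-\frac k2-\Delta-1\Big)_+\le\ell^+(n,k)
\le\Big(\ell^+(n,0)-\frac k2+\Delta\Big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, consider the non-decreasing functions
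\[
\Phi_k:=U_k\circ\dots\circ U_1,\qquad
\Psi_k:=(D_1+1)\circ\dots\circ(D_k+1).
\]
By Lemma \ref{l:iterate} with $\alpha=n^{-1/4}$ and $t=\Delta$, each of the
inequalities
\begin{equation}\label{good}
\Phi_k(m)\ge m-\frac k2-\Delta,\qquad \Psi_k(m)\ge m+\frac k2-\Delta
\end{equation}
fails with probability $O(n^{-4})$, uniformly in $m\ge0$ and $k\le K$. So with
probability $1-O(n^{-2})$ they hold for all $0\le m\le n$ and $1\le k\le K$. We
work on this event.

\emph{Lower bound.} Let $a\le n$ be the last time with $X(a)=0$. Then
$\ell^+(a,0)\ge\ell^+(n,0)-1$. By \eqref{stack} and \eqref{flow},
\[
\ell^+(a,i)\ge U_i\big(\ell^-(a,i)\big)=U_i\big(\ell^+(a,i-1)\big),\qquad i\ge1.
\]
Iterating from $i=1$ up to $i=k$ and using \eqref{good}, we get
\[
\ell^+(n,k)\ge\ell^+(a,k)\ge\Phi_k\big(\ell^+(a,0)\big)
\ge\ell^+(n,0)-1-\frac k2-\Delta .
\]

\emph{Upper bound.} If $\ell^+(n,k)=0$ there is nothing to prove. Otherwise let
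$b\le n$ be the last time with $X(b-1)=k$ and $X(b)=k+1$. Then
$\ell^+(b,k)=\ell^+(n,k)$. By \eqref{flow} and \eqref{stack},
\[
\ell^+(b,i-1)=\ell^-(b,i)+1\ge D_i\big(\ell^+(b,i)\big)+1,\qquad 1\le i\le k.
\]
Iterating from $i=k$ down to $i=1$ and using \eqref{good}, we get
\[
\ell^+(n,0)\ge\ell^+(b,0)\ge\Psi_k\big(\ell^+(n,k)\big)
\ge\ell^+(n,k)+\frac k2-\Delta .\qedhere
\]
\end{proof}

The times $a$ and $b$ need not be stopping times, because the argument is
pathwise once \eqref{good} holds.

\subsection{The height of the triangle}

\begin{proof}[Proof of Proposition \ref{prop}]
By increasing $C$, we may assume that $n$ is large. Put $H:=V(n,0)$. By Lemma
\ref{l:xi} and symmetry, $\max_{l\le n}|\xi_0(l)|\le\Delta$ with probability
$1-O(n^{-2})$. In that case $\ell^+(n,0)$ and $\ell^-(n,0)$ are both within
$\Delta/2$ of $H/2$. Apply Lemma \ref{l:sandwich} to $X$ and to $-X$. With
probability $1-O(n^{-2})$, for both signs and all $0\le k\le K$,
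\begin{equation}\label{both}
\tfrac12(H-k-4\Delta)_+\le\ell^\pm(n,\pm k)\le\tfrac12(H-k+4\Delta)_+ .
\end{equation}
Assume \eqref{both} from now on. The two directions of an edge have local times
differing by at most $1$, so
\begin{equation}\label{tent}
\ell^\pm(n,k)=\tfrac12(H-|k|)_++O(\Delta),\qquad |k|\le K .
\end{equation}

We find $H$ by counting steps. Recall that $\sum_{k\in\Z}(N-|k|)_+=N^2$ for
every integer $N\ge0$. Summing \eqref{tent} gives
\[
n\ge\sum_{|k|\le K}V(n,k)\ge\min(H,K)^2-O(K\Delta).
\]
Since $K^2\ge4n$ and $K\Delta=o(n)$, this forces $H\le(1+o(1))\sqrt n$. In
particular $H+4\Delta\le K$. By \eqref{both}, $\ell^\pm(n,\pm K)=0$, so the
walk stays in $[-K,K]$ up to time $n$. The same sum therefore gives
$n=H^2+O(K\Delta)$, and hence
\[
|H-\sqrt n|\le\frac{|H^2-n|}{\sqrt n}=O(\Delta).
\]
Together with \eqref{tent}, this proves the bound on the profile for $|k|\le K$.
For $|k|>K$, both the local times and the triangle vanish.

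Finally, $\max_{i\le n}X(i)$ is the smallest $k\ge0$ with $\ell^+(n,k)=0$. By
\eqref{both}, it equals $H+O(\Delta)=\sqrt n+O(\Delta)$. The minimum is treated
in the same way.
\end{proof}

\subsection{Inverse local times}

\begin{proof}[Proof of Theorem \ref{thm1}]
By the Borel--Cantelli lemma, almost surely the bounds of Proposition
\ref{prop} hold for all large $n$. Fix such a realization. Then
$\ell^\pm(n,j)\to\infty$ for every $j$, so all inverse local times are finite.

Let $j=\lfloor Ax\rfloor$, $r=\lfloor Ah\rfloor$ and $T=T^\pm_{j,r}$. As
$T\ge r\to\infty$, we may use the bounds at $n=T$ and obtain
\[
2r=2\ell^\pm(T,j)=\big(\sqrt T-|j|\big)_++o(\sqrt T).
\]
This shows first that $\sqrt T=O(A)$, and then that
$A^{-1}(\sqrt T-|j|)_+\to2h$. Since $h>0$, we conclude that
$A^{-1}\sqrt T\to|x|+2h$, which is \eqref{time}. The same bounds give,
uniformly in $k$,
\[
\Lambda^\pm_{j,r}(k)=\big(\sqrt T-|k|\big)_++o(A),
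\]
as well as
\[
\lambda^\pm_{j,r}=\min_{i\le T}X(i)=-\sqrt T+o(A),\qquad
\rho^\pm_{j,r}=\max_{i\le T}X(i)-1=\sqrt T+o(A).
\]
Dividing by $A$ proves \eqref{profile} and \eqref{ends}.
\end{proof}

\section{Proof of the theorem for the position of the walker}
\label{s:position}

At a geometric time, the law of the position is proportional to the expected
local time, so Proposition \ref{prop} applies directly.

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\theta=\theta_{s/A}$. Since
$\Prob(\theta=i)=(e^{s/A}-1)\Prob(\theta>i)$, independence gives
\begin{equation}\label{geom}
\begin{split}
\Prob(X(\theta)=k)
&=(e^{s/A}-1)\sum_{i\ge0}\Prob(\theta>i)\,\Prob(X(i)=k)\\
&=(e^{s/A}-1)\,\E\,V(\theta,k).
\end{split}
\end{equation}
By Proposition \ref{prop} and the bound $0\le V(n,k)\le n$,
\[
\Big|\E\,V(n,k)-\big(\sqrt n-|k|\big)_+\Big|\le Cn^{1/3},\qquad n\ge0,\ k\in\Z.
\]
Realize $\theta$ as $\lfloor A\tau\rfloor$, where $\tau$ is exponential with
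rate $s$ and independent of the walk. Then $|\sqrt\theta-\sqrt{A\tau}|\le1$ and
$\E\,\theta^{1/3}\le(A/s)^{1/3}$. Averaging the last estimate over $n=\theta$,
we find, for fixed $s$ and uniformly in $x$,
\begin{align*}
A^{-1/2}\,\E\,V\big(\theta,\lfloor A^{1/2}x\rfloor\big)
&=\E\big(\sqrt\tau-|x|\big)_++O(A^{-1/6})\\
&=\int_{|x|}^\infty e^{-su^2}\,du+O(A^{-1/6}).
\end{align*}
The integral is bounded in $x$, and $A(e^{s/A}-1)\to s$. The theorem now
follows from \eqref{geom}.
\end{proof}

\end{document}
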